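\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sn}{\mathbb{S}^n}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Critical regularity without lattice rigidity]{Prescribed critical
regularity on spheres and projective spaces without lattice rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
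Let $n\ge2$ and $\alpha\ge1$. Escayola and Nyberg-Brodda proved that each of
$\Sn$ and $\RP^n$ carries a finitely generated group of
$C^\alpha$-diffeomorphisms with no faithful $C^\beta$ action on that manifold
for any $\beta>\alpha$. We give a short proof that uses neither the rigidity of
higher-rank lattices nor the Kim--Koberda theorem. A finite group of sign changes
takes the place of the lattice, and the bound on regularity comes from counting
fixed points on a circle.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $M$ be a compact connected manifold and let $\alpha\ge1$ be a real
number. We write $\Diff^\alpha(M)$ for the group of $C^\alpha$-diffeomorphisms of
$M$, where a non-integer exponent is understood in the H\"older sense. The
subscripts $+$ and $c$ indicate preservation of orientation and compact support.
The question considered here is whether the finitely generated subgroups of
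$\Diff^\alpha(M)$, regarded as abstract groups, remember the exponent $\alpha$.

For the full groups, results of this kind are classical. Whittaker~\cite{Wh}
recovered a closed manifold from its group of homeomorphisms, and
Filipkiewicz~\cite{Fi} recovered both the manifold and an integer exponent from
the group of diffeomorphisms. For a finitely generated group $G$, one says that
$G$ has \emph{critical regularity} $\alpha$ on $M$, and writes
\[
\Crit_M(G)=\alpha,
\]
when $\Diff^\alpha(M)$ contains a copy of $G$ and no $\Diff^\beta(M)$ with
$\beta>\alpha$ does. Kim and Koberda~\cite{KK} realized every $\alpha\ge1$ on the
interval and on the circle, and Mann and Wolff~\cite{MW} found a second approach
through differentiable rigidity. The passage to higher dimensions is recent, and
is due to Escayola and Nyberg-Brodda~\cite{EN}. This note gives a new proof of
their theorem.

\begin{thm}[Escayola and Nyberg-Brodda]\label{thm:main}
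Let $M\in\{\Sn,\RP^n\}$ with $n\ge2$. Then every real number $\alpha\ge1$ is the
critical regularity on $M$ of some finitely generated group.
\end{thm}

The proof in \cite{EN} rests on two deep results: the classification by Brown,
Rodriguez Hertz, and Wang~\cite{BRW} of actions of lattices of $\SL_{n+1}(\R)$ on
$n$-manifolds, and the simple groups of prescribed critical regularity
from~\cite{KK}. Neither is needed below, nor is any lemma of \cite{EN}. We use
instead Smith theory for a finite $2$-group, and one fact about the relation
$aba^{-1}=b^m$ on the interval. A single construction serves both manifolds.
Unlike those of \cite{EN}, our groups on the sphere contain reflections.

\subsection{Outline of the construction}
Let $r_0,\dots,r_n$ be the coordinate sign changes of $\RP^n$. The involution
$r_0$ has an isolated fixed point, which lies on a circle fixed by
$r_2,\dots,r_n$. Smith theory finds such a point and such a circle in any other
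faithful action. This is all that we need to know about that action; we never
conjugate it to the standard one.

Our group contains a one-dimensional group $H$, acting radially and so commuting
with every $r_i$. It has an element $b$ that is trivial in every $C^\beta$ action
of $H$ on an interval with $\beta>\alpha$. In a $C^\beta$ action of the large
group, $b$ therefore fixes the circle pointwise, and so do its conjugates by
elements preserving the circle. Thus the distinguished point is fixed by these
conjugates, as well as by the centralizer of $r_0$. We arrange that some product
of such elements conjugates $r_0$ to $r_1$. This product has to move the point,
which is a contradiction.

The plan of spreading a one-dimensional group over concentric spheres, and then
extracting an action on an interval, comes from \cite{EN}. The group $H$ borrows
two ideas: a diffeomorphism with infinitely many small bumps of prescribed speeds,
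as in \cite{KK}, and the use of Baumslag--Solitar multipliers to detect
regularity, as in \cite{MW}. Applying Smith theory to sign changes inside an
infinite group is also a known technique; see, for example, Bridson and
Vogtmann~\cite{BV}.

\section{Preliminaries}

\noindent Here we state the two results that the proof quotes. Throughout,
$[x,y]=xyx^{-1}y^{-1}$.

\subsection{Multipliers in dimension one}

\begin{theorem}[Bonatti, Monteverde, Navas, and Rivas]\label{thm:BMNR}
Let $m\ge2$ be an integer, and let $a,b\in\Diff^1_+([0,1])$ satisfy
$aba^{-1}=b^m$ and $b\ne\id$. Then $a$ has a fixed point at which its derivative
equals $m$.
\end{theorem}

This is \cite[Theorems~1.3 and~1.7]{BMNR} when $\langle a,b\rangle$ is nonabelian
and has no global fixed point in $(0,1)$. In general, restrict to the closure of
a component of $[0,1]\setminus\Fix\langle a,b\rangle$ on which $b\ne\id$. The
restricted group is nonabelian because $b^m\ne b$ there.

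\subsection{Finite $2$-groups acting on spheres}
The next statement is Smith's theorem, together with the description of the
dimensions of fixed sets in \cite{DH}. For elementary abelian groups, that
description is Borel's formula~\cite{Bo}.

\begin{theorem}[Smith; Borel; Dotzel and Hamrick]\label{thm:Smith}
Let $\beta\ge1$ and let $V\le\Diff^\beta(\Sn)$ be a finite $2$-group. There is a
representation $\rho\colon V\to\mathrm O(n+1)$ such that, for every subgroup
$L\le V$, the set $\Fix(L)$ is a closed $C^\beta$-submanifold with the mod~$2$
homology of the unit sphere in the subspace fixed by $\rho(L)$.
\end{theorem}

The homological assertion is usually stated for smooth actions; every $C^1$ action
of a finite group on a closed manifold is conjugate to a smooth one~\cite{Pa}.
The fixed sets are of class $C^\beta$ because averaging a chart linearizes $L$
near a fixed point. Note that $\rho$ is faithful, since $\rho(s)=I$ forces
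$\Fix(s)=\Sn$. Note also that $\Fix(L)$ is empty, a pair of points, or a circle
when the subspace fixed by $\rho(L)$ has dimension $0$, $1$, or $2$, respectively.

\section{Constructing the groups}

\noindent From now on, $n\ge2$ and $\alpha\ge1$ are fixed.

\subsection{A group on the line}
We start from the usual smooth action of the affine group supported on $[0,1]$
(compare \cite{MW}). To be explicit, identify $(0,1)$ with $\R$ through
$\xi(x)=\sinh(\sinh y)$, where $y=-\cot\pi x$. As functions of $y$, the
coefficients $1/\xi'(x)$ and $\xi(x)/\xi'(x)$ of the vector fields $\partial_\xi$
and $\xi\partial_\xi$ decay exponentially with all their derivatives. So both
fields extend by zero to smooth fields on the $x$-line. Let $b$ and $\phi^t$ be
the resulting elements of $\Diff^\infty_c(\R)$ given on $(0,1)$ by
\[
b\colon\xi\mapsto\xi+1,\qquad \phi^t\colon\xi\mapsto2^t\xi.
\]

For $j\ge1$, put
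\[
\ell_j=2^{-j^2-j},\qquad
\varepsilon_j=2^{-j}\ell_j^{\alpha-1}=2^{-(\alpha-1)j^2-\alpha j}.
\]
Cut $[2^{-j},2^{1-j}]$ into $2^{j^2}$ dyadic intervals of length $\ell_j$, called
the \emph{blocks of level $j$}. Assign to these blocks $J$ pairwise distinct
rational numbers $t_J\in[\varepsilon_j,2\varepsilon_j]$. Let $A_J$ be the
increasing affine map taking $[0,1]$ onto $J$. Define $f\colon\R\to\R$ to be
$A_J\phi^{t_J}A_J^{-1}$ on each block $J$, and the identity elsewhere.

\begin{lemma}
The map $f$ belongs to $\Diff^\alpha_c(\R)$.
\end{lemma}

\begin{proof}
Let $F_j$ equal $f-\id$ on $[2^{-j},2^{1-j}]$ and zero elsewhere. This function is
smooth. Since $\phi^t-\id$ has $C^k$ norm $O(t)$ for $0\le t\le1$, there are
constants $C_k$ with
\[
\|F_j^{(k)}\|_\infty\le C_k\,\varepsilon_j\ell_j^{1-k}
=C_k\,2^{-j}\ell_j^{\alpha-k}\qquad(k\ge0,\ j\ge1).
\]
For $k=\lfloor\alpha\rfloor$ and $\tau=\alpha-k$, the bounds of orders $k$ and
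$k+1$ give
\[
|F_j^{(k)}(x)-F_j^{(k)}(x')|
\le C2^{-j}\min\{\ell_j^\tau,\ \ell_j^{\tau-1}|x-x'|\}\le C2^{-j}|x-x'|^\tau.
\]
Hence $f-\id=\sum_jF_j$ converges in the $C^\alpha$ norm. Finally, $f'>0$ in the
interior of each block, and $f'=1$ at every other point, since all the $F_j'$
vanish there.
\end{proof}

Choose $c_0,c_1\in\Diff_c^\infty(\R)$ with $c_i(x)=(x+i)/2$ on $[0,1]$, and set
\[
H:=\langle b,f,c_0,c_1\rangle\le\Diff_c^\alpha(\R).
\]
Each $A_J$ agrees on $[0,1]$ with a word in $c_0,c_1$. Thus $b_J:=A_JbA_J^{-1}$ is
a conjugate of $b$ in $H$. If $t_J=k/N$ with $k,N$ positive integers, then
$\phi^kb\phi^{-k}=b^{2^k}$ gives
\begin{equation}\label{eq:BS}
f^Nb_Jf^{-N}=b_J^{2^k}.
\end{equation}

\begin{proposition}\label{prop:interval}
If $\beta>\alpha$, every homomorphism $\psi\colon H\to\Diff^\beta([0,1])$ sends
$b$ to the identity.
\end{proposition}

\begin{proof}
After decreasing $\beta$, write $\beta=d+\tau$ with $d\ge1$ an integer and
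$0<\tau<1$. Suppose that $\psi(b)\ne\id$. Then each $\psi(b_J)$ is nontrivial, and
it is increasing because \eqref{eq:BS} makes it conjugate to a square. The map
$g=\psi(f)^2$ is also increasing. By \eqref{eq:BS} and Theorem~\ref{thm:BMNR},
$g^N$ has a fixed point $x_J$ with derivative $4^k$. Periodic points of an
increasing map are fixed, so
\[
g(x_J)=x_J,\qquad g'(x_J)=4^{t_J}.
\]
These derivatives are distinct for distinct blocks of level $j$. Therefore
$F=g-\id$ has $2^{j^2}$ distinct zeros at which
$F'\ge4^{\varepsilon_j}-1\ge\varepsilon_j$.

For large $j$, some $d+1$ of these zeros lie in an interval $I$ of length at most
$2d\cdot2^{-j^2}$. By Rolle's theorem, each of $F',\dots,F^{(d)}$ vanishes
somewhere in $I$. So $|F^{(d)}|\le C|I|^\tau$ on $I$, where $C$ is the H\"older
constant of $F^{(d)}$, and integrating $d-1$ times gives $|F'|\le C|I|^{\beta-1}$
on $I$. It follows that
\[
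2^{-(\alpha-1)j^2-\alpha j}=\varepsilon_j\le C(2d)^{\beta-1}\,2^{-(\beta-1)j^2}
\]
for all large $j$. This contradicts $\beta>\alpha$.
\end{proof}

\subsection{Groups on the projective space and on the sphere}
Let $W\le\Diff^\infty(\RP^n)$ be the finite group of signed permutations of the
coordinates $[x_0:\dots:x_n]$, and let $r_i\in W$ change the sign of $x_i$. The
projective maps
\[
R[x]=[-x_1:x_0:x_2:\dots:x_n],\qquad T[x]=[x_0:x_1+2x_0:x_2:\dots:x_n]
\]
commute with $r_2,\dots,r_n$. Moreover, $R\in W$ and $Rr_0R^{-1}=r_1$. We identify
$\R^n$ with the affine chart $x_0=1$, in which $r_0$ is $x\mapsto-x$ and $T$ is
the translation by $2e_1$.

For $g\in H$, the formula
\[
\hat g(3^tv)=3^{g(t)}v\qquad(t\in\R,\ \|v\|=1)
\]
defines a compactly supported $C^\alpha$-diffeomorphism of $\R^n\setminus\{0\}$,
which we extend to $\RP^n$ by the identity. The map $g\mapsto\hat g$ is a
homomorphism, and its image $\hat H$ commutes with all of $r_0,\dots,r_n$.
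Consider the smooth diffeomorphisms
\[
h=T\hat bT^{-1},\qquad h'=RhR^{-1}.
\]
The points moved by $h$ are exactly those of the shell $1<\|x-2e_1\|<3$.

The proof of the next lemma adapts the commutator and fragmentation arguments
familiar from simplicity theorems; see \cite{Ep,PS}.

\begin{lemma}\label{lem:generation}
There is a finite set $S\subset\Diff^\infty(\RP^n)$ of elements commuting with
$r_0$ such that $R\in\langle S,h,h'\rangle$.
\end{lemma}

\begin{proof}
Let $Z$ be the centralizer of $r_0$ in $\Diff^\infty(\RP^n)$, and let
$K=\langle Z,h,h'\rangle$. It suffices to show that $R\in K$.

First, $K$ is transitive. Indeed, $\GL_n(\R)\le Z$ has three orbits: the origin,
$\R^n\setminus\{0\}$, and the hyperplane at infinity. The map $h$ sends the origin
to $[1:t:0:\dots:0]$ for some $t\ne0$, so $h'$ sends the point at infinity
$[0:1:0:\dots:0]$ to $[-t:1:0:\dots:0]\in\R^n$.

Next, $h$ moves $4e_1$ and is the identity near $-4e_1$. Choose an open ball $U$
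about $-4e_1$ such that $h|_U=\id$ and the sets $U$, $-U$, $h(-U)$ are pairwise
disjoint. If $u$ is a smooth diffeomorphism supported in $U$, then
$\bar u=r_0ur_0$ is supported in $-U$, and $u\bar u\in Z$. For two such maps $u,v$,
disjointness of supports gives
\[
[u,v]=[\,u\bar u,\ h(v\bar v)h^{-1}]\in K.
\]
The $K$-translates of $U$ cover $\RP^n$. Take $\delta>0$ so that every set of
diameter at most $2\delta$ in the round metric lies in one of them. Then
\begin{equation}\label{eq:small}
[u,v]\in K\quad\text{if $u,v\in\Diff^\infty(\RP^n)$ each have support of diameter
at most $\delta$,}
\end{equation}
since the two supports either are disjoint or lie in a common translate of $U$.

Finally, let $\SO(3)$ act on the coordinates $x_0,x_1,x_2$. Fix a smooth partition
of unity $\chi_1,\dots,\chi_m$ on $\RP^n$ with supports of diameter less than
$\delta/2$. For $p\in\SO(3)$ near the identity, put $P_0=\id$ and
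\[
P_i(x)=\exp_x\bigl((\chi_1+\dots+\chi_i)(x)\,\exp_x^{-1}p(x)\bigr).
\]
As $p\to\id$, these maps tend to the identity in $C^1$, so they are
diffeomorphisms for $p$ close enough to $\id$. Then $p=p_1\cdots p_m$, where
$p_i=P_{i-1}^{-1}P_i$ is supported in the support of $\chi_i$. Define $Q_j$ and
$q_j$ in the same way for a second rotation $q$. The identities
\[
[xy,z]=x[y,z]x^{-1}[x,z],\qquad [x,yz]=[x,y]\,y[x,z]y^{-1}
\]
express $[p,q]$ as a product of the commutators
$[\gamma p_i\gamma^{-1},\gamma q_j\gamma^{-1}]$ with $\gamma=P_{i-1}Q_{j-1}$.
If $p$ and $q$ have small enough angles, each $\gamma$ moves points by less than
$\delta/4$, and \eqref{eq:small} gives $[p,q]\in K$. The commutators of rotations
with angles below a given positive bound generate a nontrivial normal subgroup of
the simple group $\SO(3)$. Hence $K$ contains $\SO(3)$, and in particular $R$.
\end{proof}

With $S$ as in the lemma, define
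\[
G:=\langle W,T,\hat H,S\rangle\le\Diff^\alpha(\RP^n),
\]
and let $\tilde G\le\Diff^\alpha(\Sn)$ consist of all lifts of elements of $G$.
The group $G$ is finitely generated, and so is $\tilde G$, which maps onto $G$
with kernel of order two.

\section{Proof of Theorem \ref{thm:main}}

\noindent We will show that $\Crit_{\RP^n}(G)=\Crit_{\Sn}(\tilde G)=\alpha$. The
information supplied by Smith theory is collected in the following proposition,
which is proved in Section~\ref{sec:circle}.

\begin{proposition}\label{prop:circle}
Let $\beta\ge1$. Suppose that $G$ embeds into $\Diff^\beta(\RP^n)$, or that
$\tilde G$ embeds into $\Diff^\beta(\Sn)$. Then $G$ acts by
$C^\beta$-diffeomorphisms on a $C^\beta$-manifold $X$ containing a
$C^\beta$-embedded circle $\Sigma$ and a point $o\in\Sigma$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every element of $G$ commuting with $r_0$ fixes $o$;
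\item every element of $G$ commuting with $r_2,\dots,r_n$ preserves $\Sigma$;
\item $R$ does not fix $o$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that one of the two embeddings exists for some $\beta>\alpha$, and
consider the action of $G$ on $X$. By (i) and (ii), $\hat H$ preserves $\Sigma$
and fixes $o$. Cutting $\Sigma$ at $o$ gives a $C^\beta$ action of $H$ on a
compact interval. By Proposition~\ref{prop:interval}, $\hat b$ fixes $\Sigma$
pointwise. Since $T$ and $R$ preserve $\Sigma$ by (ii), the conjugates $h$ and
$h'$ also fix $\Sigma$ pointwise, and so they fix $o$. The elements of $S$ fix $o$
by (i). Lemma~\ref{lem:generation} now shows that $R$ fixes $o$, contrary
to~(iii).
\end{proof}

\section{Proof of Proposition \ref{prop:circle}}\label{sec:circle}

\noindent In the sphere case, let $\Gamma\le\Diff^\beta(\Sn)$ be the embedded copy
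of $\tilde G$. In the projective case, let $\Gamma\le\Diff^\beta(\Sn)$ consist of
all lifts of the embedded copy of $G$. Either way, there is a surjection
$\pr\colon\Gamma\to G$ whose kernel is a central subgroup $\{1,z\}$ of order two.
Put
\[
D=\langle r_0,\dots,r_n\rangle\cong(\Z/2\Z)^n,\qquad V=\pr^{-1}(D),
\]
and recall that $r_0\cdots r_n=1$. The group $V$ has order $2^{n+1}$. Let
$\rho\colon V\to\mathrm O(n+1)$ be the faithful representation given by
Theorem~\ref{thm:Smith}.

\begin{lemma}\label{lem:signs}
There are elements $s_0,\dots,s_n\in V$ with $\pr(s_i)=r_i$ such that, in a
suitable basis, $\rho(s_i)$ changes the sign of the $i$-th coordinate. Moreover,
$\rho(z)=-I$.
\end{lemma}

\begin{proof}
We first check that $V\cong(\Z/2\Z)^{n+1}$. In the sphere case this holds by the
definition of $\tilde G$. In the projective case $z$ is the antipodal map, and
since all squares in $V$ lie in $\{1,z\}$, we must show that $z$ is not a square
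in $V$. For even $n$, this is because $z$ reverses orientation.

For odd $n$, choose any $a_i\in\pr^{-1}(r_i)$. The commutator
$[a_i,a_j]\in\{1,z\}$ does not depend on these choices. Conjugating by preimages
of permutations shows that it is the same element $\kappa$ for all $i\ne j$. As
$a_0\cdots a_n\in\{1,z\}$ is central,
\[
1=[a_0,a_0\cdots a_n]=\kappa^n=\kappa.
\]
Thus $V$ is abelian. Also $\rho(z)=-I$, because the involution $z$ has no fixed
point. If $z=s^2$ with $s\in V$, then $\rho(s)$ is a complex structure commuting
with $\rho(V)$. Diagonalizing over $\mathbb C$ shows that $V$ is generated by
$(n+1)/2<n$ elements. This is impossible, since $V$ maps onto $D$.

In all cases, then, $\rho(V)$ is an elementary abelian $2$-group of order
$2^{n+1}$. In a suitable basis it is the group of all diagonal sign matrices. Let
$s_0,\dots,s_n$ correspond to the coordinate reflections. They are the only
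elements of $V$ with fixed set of dimension $n-1$, so conjugation by $\pr^{-1}(W)$
permutes them. Hence the $\pr(s_i)$ form a generating set of $D$ that has at most
$n+1$ elements and is a union of $W$-conjugacy classes.

Every element of $D$ is represented by a change of $k\le(n+1)/2$ signs. Its class
has $\binom{n+1}{k}$ elements, or half as many if $2k=n+1$. For $k\ge2$ this
number exceeds $n+1$, except when $(n,k)=(3,2)$, and that class generates a proper
subgroup of $D$. So our generating set contains the class $\{r_0,\dots,r_n\}$, and
therefore equals it. After relabelling, $\pr(s_i)=r_i$. Then $s_0\cdots s_n$ is a
nontrivial element of $\ker(\pr)$, so it equals $z$, and $\rho(z)=-I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Since $\rho(z)=-I$, the central involution $z$ acts freely. Thus
$X=\Sn/\langle z\rangle$ is a $C^\beta$-manifold on which
$G\cong\Gamma/\langle z\rangle$ acts by $C^\beta$-diffeomorphisms. Consider the
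$z$-invariant sets
\[
O_i=\Fix(zs_i),\qquad \tilde\Sigma=\Fix\langle s_2,\dots,s_n\rangle.
\]
The corresponding subspaces for $\rho$ are the $i$-th coordinate axis and the
plane spanned by the axes $0$ and $1$. By Theorem~\ref{thm:Smith}, each $O_i$ is a
pair of points, $\tilde\Sigma$ is a $C^\beta$ circle, $O_0\cap\tilde\Sigma$ is a
pair of points, and $O_0\cap O_1=\emptyset$. So $\tilde\Sigma$ projects to a
$C^\beta$ circle $\Sigma\subset X$, and $O_0$ projects to a single point
$o\in\Sigma$.

Suppose that $\gamma\in\Gamma$ and that $\pr(\gamma)$ conjugates $r_i$ to $r_j$.
Then $\gamma s_i\gamma^{-1}$ is $s_j$ or $zs_j$. Its fixed set has dimension
$n-1\ge1$, whereas $O_j$ is finite, so $\gamma s_i\gamma^{-1}=s_j$. Taking $i=j=0$
gives (i), and taking $i=j=2,\dots,n$ gives (ii). If $\pr(\gamma)=R$, we get
$\gamma(O_0)=O_1$, which gives (iii).
\end{proof}

\end{document}
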